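\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\Ks}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}

\title[Integral Harnack estimates without iteration]
{Integral Harnack estimates for anisotropic fast diffusion without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^1$-$L^\infty$ Harnack-type inequalities of Ciani, Henriques and Skrypnik for quasilinear equations with measurable coefficients modelled on
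\[
\partial_t u=\sum_{i=1}^N\partial_i(|\partial_i u|^{p_i-2}\partial_i u),\qquad 1<p_i<2 .
\]
The proof consists of a change of variables and two ordinary differential inequalities, one in time and one in the truncation level. No iteration is performed, and the only embedding needed is that of $W^{1,1}$. The same computations give the $L^1$-$L^1$ and the backward $L^r$-$L^\infty$ estimates, in the intrinsic and the standard geometry at once. In the standard geometry one term of the known estimate disappears, which yields the optimal exponent of decay at extinction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Let $\Omega\subset\R^N$ be open and bounded, and let $T>0$. This note concerns non-negative local solutions of a class of singular equations modelled on
\begin{equation}\label{prototype}
\partial_t u-\sum_i\partial_i(|\partial_i u|^{p_i-2}\partial_i u)=0
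\quad\text{in }\Omega_T=\Omega\times[0,T],\qquad 1<p_1\le\dots\le p_N<2 .
\end{equation}
Let $p=N/\sum_i p_i^{-1}$ and $\lambda=N(p-2)+p$. The main result of Ciani, Henriques and Skrypnik \cite{CHS} says that, if $\lambda>0$, the supremum of a solution is controlled by its local mass at a single time, which may be earlier or later. They prove it for two families of boxes, called intrinsic and standard. We obtain both cases from one statement, which for the model equation reads as follows.

\medskip
\noindent\fbox{\begin{minipage}{.97\textwidth}
\textbf{$L^1$-$L^\infty$ Harnack-type inequality}\smallskip

Let $u\ge0$ be a locally bounded local weak solution of \eqref{prototype}, with $\lambda>0$. For every box $K=\prod_i(-R_i,R_i)$ and every $t>0$ such that $2K\times[0,t]\subset\Omega_T$,
\[
\sup_{K\times[t/2,t]}u\le\gamma\,t^{-\frac N\lambda}\Big(\inf_{0\le\tau\le t}\int_{2K}u(x,\tau)\,dx\Big)^{\frac p\lambda}
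+\gamma\max_i\Big(\frac{t}{R_i^{p_i}}\Big)^{\frac1{2-p_i}},\qquad \gamma=\gamma(N,p_i).
\]
\end{minipage}}

\subsection*{Novelty and Significance}

\subsubsection*{Origins}
Two-sided control in time of the local mass goes back to Herrero and Pierre \cite{HP} for $u_t=\Delta u^m$, $m<1$, and to DiBenedetto and Herrero \cite{DH} for the singular $p$-Laplacian. DiBenedetto and Kwong \cite{DK} applied it to extinction, and DiBenedetto, Gianazza and Vespri \cite{DGV} extended it to measurable coefficients. Further results for the $p$-Laplacian are in \cite{BIV,BSS}, and nonlocal versions are in \cite{CCI,SZ}.

The proof in \cite{CHS}, the only one we know for the anisotropic class, develops the scheme of \cite{DH,DGV}. A time-weighted energy estimate leads to a bound for $\iint|\partial_iu|^{p_i-1}$, and an iteration over radii turns this into a bound for the mass. A De Giorgi iteration, based on an anisotropic parabolic embedding, bounds the supremum. A third iteration lowers the exponent of integrability to $1$. The scheme is run once for each geometry. The backward $L^r$ estimates require a further energy inequality, a fourth iteration, and a separate argument for $p\le 2N/(N+2)$. Here Lemmas \ref{mass} and \ref{sup} take the place of all these steps.

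\subsubsection*{The role of intrinsic geometry}
At height $\mu$ and over a time $t$, the natural length in the direction $x_i$ is $(t\mu^{p_i-2})^{1/p_i}$. Since every $p_i$ is less than $2$, all these lengths tend to zero as $\mu$ grows. Any box can therefore be covered by intrinsic boxes of a large enough height, and each of those rescales to a fixed cube. For this reason the standard geometry needs no proof of its own.

\subsection*{Method}
To control the mass we replace $u$ by
\[
2(1+u)-(1+u)^{p_N-1}\qquad\text{or}\qquad 2(1+u)+(1+u)^{p_N-1}.
\]
Both are comparable to $1+u$, but the first is strictly convex and the second strictly concave. The second derivative produces a term that absorbs the flux pointwise. Gronwall's lemma then applies, forward in time in the first case and backward in the second.

To control the supremum we truncate $u$ along the translates $\phi+k$ of a Lipschitz barrier. No cut-off enters the energy estimate, so the domain does not shrink, and the integral of $(u-\phi-k)_+$ satisfies a differential inequality in $k$ which forces it to vanish.

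These devices have precedents. A differential inequality for the mass, weighted by a high power of a cut-off, is the method of \cite{HP}, where both derivatives can be moved onto the weight; for $r>1$ compare the $L^r$ stability estimates of \cite{BIV}. Bounded monotone test functions such as $1-(1+u)^{-\alpha}$ are customary in the theory of measure data that follows Boccardo and Gallou\"et \cite{BG}. The differential inequality in the level is that of Ladyzhenskaya and Ural'tseva \cite[Chap.~2, Lemma~5.1]{LU}, and Tilli \cite{Ti} gave an iteration-free approach to elliptic regularity. Truncation along a barrier is used, within a De Giorgi iteration, by Caffarelli, Chan and Vasseur \cite{CCV}. Weighting a supremum by a power of the distance to the boundary is classical; see for instance \cite{DMV}. Our contribution is the convex--concave pair above and the way these tools are combined. No result of these papers, or of \cite{CHS}, is used in the proofs.

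\subsection*{Structure of the paper}
Section \ref{results} contains the statements, and Section \ref{setting} the definitions and the change of variables. The mass is estimated in Section \ref{sec-mass} and the supremum in Section \ref{sec-sup}. Section \ref{sec-final} joins the two estimates. The Appendix justifies the usual chain rule in time.

\section{Main Results and Applications}\label{results}

\noindent We work with the class of equations of \cite{CHS}, namely
\begin{equation}\label{eq}
\partial_tu-\Div A(x,t,u,Du)=B(x,t,u,Du)\quad\text{weakly in }\Omega_T,
\end{equation}
where $A$ and $B$ are Carath\'eodory functions such that
\begin{equation}\label{structure}
\begin{cases}
A_i(x,t,u,\xi)\,\xi_i\ge C_o|\xi_i|^{p_i}-C^{p_i},\\
|A_i(x,t,u,\xi)|\le C_1|\xi_i|^{p_i-1}+C^{p_i-1},\\
|B(x,t,u,\xi)|\le\sum_iC\big(|\xi_i|^{p_i-1}+C^{p_i-1}\big).
\end{cases}
\end{equation}
Here $1<p_1\le\dots\le p_N<2$, $C_o,C_1>0$ and $C\ge0$. The \emph{data} are $N,p_i,C_o,C_1$.

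Fix $\sigma\in(1,2]$, a box $K=\prod_i(-R_i,R_i)$, and numbers $t,\nu>0$ such that
\begin{equation}\label{H}
\sigma K\times[0,t]\subset\Omega_T,\qquad t\le\nu^{2-p_i}R_i^{p_i},\qquad CR_i\le\min\{1,\nu\}\qquad(i=1,\dots,N).
\end{equation}
For $r\ge1$ let $\lambda_r=N(p-2)+rp$, which equals $\lambda$ when $r=1$, and let
\[
\I_1=\inf_{0\le\tau\le t}\int_{\sigma K}u(x,\tau)\,dx,\qquad\qquad
\I_r=\int_{\sigma K}u^r(x,0)\,dx\quad\text{if }r>1 .
\]
Throughout this section $u$ is a non-negative local weak solution of \eqref{eq}--\eqref{structure}. In the two theorems below, $\gamma$ depends only on the data, $r$ and $\sigma$.

\begin{theorem}[$L^1$-$L^1$ Harnack-type inequality and backward $L^r$ estimate]\label{thmA}
Assume \eqref{H} and let $r\ge1$. If $r>1$, assume also that $u$ is locally bounded. Then
\[
\sup_{0\le\tau\le t}\int_Ku^r(x,\tau)\,dx\le\gamma\,\I_r+\gamma\,\nu^r|K| .
\]
\end{theorem}

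\begin{theorem}[$L^1$-$L^\infty$ Harnack-type inequality and backward $L^r$-$L^\infty$ estimate]\label{thmB}
Assume \eqref{H}, let $u$ be locally bounded, and let $r\ge1$ satisfy $\lambda_r>0$. Then
\[
\sup_{K\times[t/2,t]}u\le\gamma\,t^{-\frac N{\lambda_r}}\,\I_r^{\frac p{\lambda_r}}+\gamma\,\nu .
\]
\end{theorem}

The intrinsic and the standard geometry of \cite{CHS} are defined, for $a,\rho,t>0$, by
\begin{align*}
\nu_o&=\Big(\frac t{\rho^p}\Big)^{\frac1{2-p}},&
\Ki_{a\rho}(t)&=\prod_i\Big\{|x_i|<a\,\rho^{\frac p{p_i}}\nu_o^{\frac{p_i-p}{p_i}}\Big\},\\
\nu_\Sigma&=\sum_i\Big(\frac t{\rho^p}\Big)^{\frac1{2-p_i}},&
\Ks_{a\rho}&=\prod_i\Big\{|x_i|<(a\rho)^{\frac p{p_i}}\Big\}.
\end{align*}
In these boxes, Theorem \ref{thmB} with $r=1$ takes the following forms, where $\gamma$ depends only on the data.

\begin{corollary}[Intrinsic $L^1$-$L^\infty$ Harnack-type inequality]\label{corI}
Let $u$ be locally bounded, $\lambda>0$ and $\Ki_{2\rho}(t)\times[0,t]\subset\Omega_T$. Then either $C^{p_i}\rho^p>\min\{1,\nu_o^{p-p_i},\nu_o^p\}$ for some $i$, or
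\[
\sup_{\Ki_\rho(t)\times[t/2,t]}u\le\gamma\,t^{-\frac N\lambda}\Big(\inf_{0\le\tau\le t}\int_{\Ki_{2\rho}(t)}u(x,\tau)\,dx\Big)^{\frac p\lambda}+\gamma\Big(\frac t{\rho^p}\Big)^{\frac1{2-p}}.
\]
\end{corollary}

\begin{corollary}[Standard $L^1$-$L^\infty$ Harnack-type inequality]\label{corS}
Let $u$ be locally bounded, $\lambda>0$ and $\Ks_{2\rho}\times[0,t]\subset\Omega_T$. Then either $C^{p_i}\rho^p>\min\{1,\nu_\Sigma^{p_i}\}$ for some $i$, or
\[
\sup_{\Ks_\rho\times[t/2,t]}u\le\gamma\,t^{-\frac N\lambda}\Big(\inf_{0\le\tau\le t}\int_{\Ks_{2\rho}}u(x,\tau)\,dx\Big)^{\frac p\lambda}+\gamma\sum_i\Big(\frac t{\rho^p}\Big)^{\frac1{2-p_i}}.
\]
\end{corollary}

\begin{remark}\label{compare}
These corollaries contain the main theorems of \cite{CHS}, numbered 2.7 and 2.8 in the arXiv version. There the supremum is taken over the box of radius $\rho/2$, and the standard estimate carries the additional term
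\begin{equation}\label{extra}
\gamma\sum_i\Big(\frac t{\rho^p}\Big)^{\frac{N(p_i-2)+p}{(2-p_i)\lambda}} .
\end{equation}
In the same two boxes, Theorem \ref{thmA} with $r=1$ gives Theorems 2.1 and 2.2 of \cite{CHS}, because $|K|=(2\rho)^N$. Theorem \ref{thmB} with $r>1$ gives Theorems 2.4 and 2.5 of that paper.
\end{remark}

\subsection*{Rates of Extinction}
Let $C=0$ and $\lambda>0$, and let $u$ be locally bounded with $u(\cdot,T^*)=0$. On a time interval $[\tau,T^*]$ the infimum of the mass is zero. Corollary \ref{corI} then returns the intrinsic rate $(T^*-\tau)^{1/(2-p)}$ of \cite{CHS}. Corollary \ref{corS} gives, if $\Ks_{2\rho}\subset\Omega$ and $0<T^*-\tau\le\rho^p$,
\[
\sup_{\Ks_\rho\times[(T^*+\tau)/2,\,T^*]}u\le\gamma\Big(\frac{T^*-\tau}{\rho^p}\Big)^{\frac1{2-p_1}} .
\]
With the term \eqref{extra} present, decay would follow only if $N(p_1-2)+p>0$. The exponent $1/(2-p_1)$ cannot be increased. Indeed, let $X$ solve $(|X'|^{p_1-2}X')'=-X/(2-p_1)$ near $0$, with $X(0)=1$ and $X'(0)=0$. Then $(T^*-t)_+^{1/(2-p_1)}X(x_1)$ is a non-negative solution of \eqref{prototype} near $x=0$.

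\section{Functional Setting and Notation}\label{setting}

\subsection*{Functional Setting}
\begin{definition}\label{def}
A local weak solution of \eqref{eq} is a function $u\in C([0,T];L^2_{loc}(\Omega))$, with $\partial_iu\in L^{p_i}_{loc}(\Omega\times(0,T))$ for every $i$, that satisfies \eqref{eq} in the sense of distributions in $\Omega\times(0,T)$. It is locally bounded if it is essentially bounded on compact subsets of $\Omega_T$.
\end{definition}

\noindent The solutions considered in \cite{CHS} have these properties. The one result we quote is the inequality of Gagliardo and Nirenberg (see the proof of Theorem 7.10 in \cite{GT}): if $f\in W^{1,1}(\R^N)$ has compact support, then $\|f\|_{N/(N-1)}\le\prod_i\|\partial_if\|_1^{1/N}$. By H\"older's inequality it implies
\[
\int|f|^{1+\frac2N}\le\Big(\int f^2\Big)^{\frac1N}\prod_i\Big(\int|\partial_if|\Big)^{\frac1N}.
\]
Let $g(y,s)\ge0$ be such that almost every $g(\cdot,s)$ is of this kind. Integrating in $s$ and using H\"older's inequality again, we get
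\begin{equation}\label{GN}
\Big(\iint g^{1+\frac2N}\Big)^N\le\Big(\sup_s\int g^2\,dy\Big)\prod_i\iint|\partial_ig| .
\end{equation}

\subsection*{Notation}
Sums and products run over $i=1,\dots,N$, suprema of functions are essential suprema, and $D_\varrho=(-\varrho,\varrho)^N$. The letters $c,\gamma$ stand for positive constants that depend only on the data, $r$ and $\sigma$. We use Young's inequality in the form
\begin{equation}\label{young}
Y\xi^{p_i-1}-X\xi^{p_i}\le X^{1-p_i}Y^{p_i}\qquad(X>0,\ \ Y,\xi\ge0),
\end{equation}
which is clear on distinguishing $\xi\ge Y/X$ from $\xi<Y/X$.

\subsection*{Normalized Solutions}
We call $v(y,s)\ge0$ a \emph{normalized solution} if it has the regularity of Definition \ref{def} in $D_2\times[0,1]$ and satisfies $\partial_sv=\Div a+b$ there, for measurable functions $a_i,b$ with
\begin{equation}\label{normalized}
a_i\,\partial_iv\ge C_o|\partial_iv|^{p_i}-1,\qquad
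|a_i|\le C_1|\partial_iv|^{p_i-1}+1,\qquad
|b|\le\sum_i\big(|\partial_iv|^{p_i-1}+1\big).
\end{equation}
Locally $a_i\in L^{p_i/(p_i-1)}$, and $b\in L^2$ because $p_i<2$. Hence the chain rule of Lemma \ref{chain} applies to $v$.

\begin{lemma}\label{scaling}
Let $u\ge0$ be a local weak solution of \eqref{eq}--\eqref{structure}, and assume \eqref{H}. Let $x_o\in K$ and $\mu\ge\gamma_o\nu$, where $\gamma_o=(2/(\sigma-1))^{2/(2-p_N)}$. Put $\ell_i=(t\mu^{p_i-2})^{1/p_i}$ and $P=\prod_i(-\ell_i,\ell_i)$. Then $2\ell_i\le(\sigma-1)R_i$, so that $x_o+2P\subset\sigma K$, and
\[
v(y,s)=\mu^{-1}u\big(x_o+(\ell_1y_1,\dots,\ell_Ny_N),\,ts\big)
\]
is a normalized solution.
\end{lemma}

\begin{proof}
By \eqref{H}, $\ell_i/R_i\le(\nu/\mu)^{(2-p_i)/p_i}\le\gamma_o^{-(2-p_N)/2}=(\sigma-1)/2$. Put $\kappa_i=\ell_i/\mu$. Then $\partial_{y_i}v=\kappa_i\partial_{x_i}u$ and $t/\mu=\ell_i\kappa_i^{p_i-1}$ for every $i$. Hence $\partial_sv=\Div a+b$ with $a_i=\kappa_i^{p_i-1}A_i$ and $b=(t/\mu)B$, and \eqref{structure} becomes
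\begin{gather*}
a_i\,\partial_iv\ge C_o|\partial_iv|^{p_i}-(C\kappa_i)^{p_i},\qquad
|a_i|\le C_1|\partial_iv|^{p_i-1}+(C\kappa_i)^{p_i-1},\\
|b|\le\sum_iC\ell_i\big(|\partial_iv|^{p_i-1}+(C\kappa_i)^{p_i-1}\big).
\end{gather*}
Finally, $C\ell_i\le CR_i\le1$ and $C\kappa_i\le CR_i/\nu\le1$.
\end{proof}

\section{Proof of the $L^1$-$L^1$ Harnack estimates}\label{sec-mass}

\begin{lemma}\label{mass}
Let $v$ be a normalized solution and $s,s'\in[0,1]$. The inequality
\[
\int_{D_1}v^r(y,s)\,dy\le\gamma\int_{D_2}\big(1+v^r(y,s')\big)\,dy
\]
holds for $r=1$. It also holds for $r>1$, provided $s'\le s$ and $v$ is locally bounded.
\end{lemma}

\begin{proof}
Let $w=1+v$, $\alpha=2-p_N\in(0,1)$ and $q=2r/\alpha^2$. Take
\[
F(w)=2w-w^{1-\alpha}\ \text{ or }\ F(w)=2w+w^{1-\alpha}\quad\text{if }r=1,\qquad\quad F(w)=w^r\quad\text{if }r>1 .
\]
In each case $F''$ has a constant sign $\varepsilon\in\{1,-1\}$ on $[1,\infty)$, and there
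\[
w^r\le F\le3w^r,\qquad|F'|+|F''|\le\gamma w^{r-1},\qquad|F''|\ge c\,w^{r-2-\alpha}.
\]
Fix $\zeta\in C_c^\infty(D_2)$ with $0\le\zeta\le1$, $\zeta=1$ on $D_1$ and $|\partial_i\zeta|\le2$, and set $m(s)=\int F(w(y,s))\,\zeta^q\,dy$. This function is continuous on $[0,1]$. By Lemma \ref{chain} it is locally absolutely continuous in $(0,1)$, and by \eqref{normalized}
\begin{align*}
\varepsilon m'&=-\sum_i\int|F''(w)|\,a_i\,\partial_iv\,\zeta^q\,dy
+\varepsilon\int F'(w)\Big(b\,\zeta^q-q\zeta^{q-1}\sum_ia_i\,\partial_i\zeta\Big)dy\\
&\le\sum_i\int w^{r-1}\Big\{-c\,w^{-1-\alpha}\zeta^q|\partial_iv|^{p_i}+\gamma\zeta^{q-1}|\partial_iv|^{p_i-1}+\gamma\zeta^{q-1}\Big\}dy .
\end{align*}
By \eqref{young}, the first two terms in braces add up to at most $\gamma w^{(1+\alpha)(p_i-1)}\zeta^{q-p_i}$. Since $p_i-1\le1-\alpha$, the whole brace is at most $\gamma w^{1-\alpha^2}\zeta^{q-2}$. The choice of $q$ now gives
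\[
\varepsilon m'\le\gamma\int w^{r-\alpha^2}\zeta^{q-2}\,dy=\gamma\int(w^r\zeta^q)^{1-\frac2q}\,dy\le\gamma\,(|D_2|+m)\le\gamma\,m,
\]
where the last step uses $m\ge|D_1|$. Therefore $m(s)\le e^\gamma m(s')$ for $s\ge s'$ if $F$ is convex, and for $s\le s'$ if $F$ is concave. When $r=1$ both choices are available. The claim follows from $w^r\le F\le3w^r$.
\end{proof}

\subsection*{Proof of Theorem \ref{thmA} concluded}
Take $\mu=\gamma_o\nu$ in Lemma \ref{scaling}. Let $\tau,\tau'\in[0,t]$, with $\tau'=0$ if $r>1$. For every $x_o\in K$, Lemma \ref{mass} reads
\[
\int_{x_o+P}u^r(x,\tau)\,dx\le\gamma\int_{x_o+2P}\big(\mu^r+u^r(x,\tau')\big)\,dx .
\]
Integrate over $x_o\in K$. Since $\ell_i\le R_i$, we have $|K\cap(x+P)|\ge2^{-N}|P|$ for $x\in K$. So, by Fubini's theorem,
\[
2^{-N}|P|\int_Ku^r(x,\tau)\,dx\le\gamma\,|2P|\int_{\sigma K}\big(\mu^r+u^r(x,\tau')\big)\,dx .
\]
Divide by $|P|$ and, if $r=1$, take the infimum over $\tau'$.\qed

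\section{Proof of the $L^r$-$L^\infty$ estimate}\label{sec-sup}

\noindent For $0\le\delta<1$ let $Q_\delta=D_{1-\delta}\times(\delta,1)$. This is the subset of $Q_0$ on which the $1$-Lipschitz function $d(y,s)=\min\{1-\max_i|y_i|,\,s\}$ exceeds $\delta$.

\begin{lemma}\label{sup}
Let $v$ be a normalized solution that is bounded in $Q_0$, and let $r\ge1$ satisfy $\lambda_r>0$. Then
\[
\sup_{Q_{1/2}}v\le\gamma\big(1+J^{\frac p{\lambda_r}}\big),\qquad\text{where}\quad J=\iint_{Q_0}v^r\,dy\,ds .
\]
\end{lemma}

\begin{proof}
Let $n=N+2+r$ and $\beta=2+2N/p$, so that $n-\beta=\lambda_r/p>0$. Define $\theta>0$ by $n\theta=\beta(\theta+1)$, and put
\[
H=\sup_{0<\delta<1}\ \delta^\theta\sup_{Q_\delta}v<\infty .
\]
Since $\sup_{Q_{1/2}}v\le2^\theta H$, it suffices to show that $H\ge1$ implies $H^{n-\beta}\le\gamma J$. Assume $H\ge1$, fix $\delta\in(0,1/2)$, and consider the barrier
\[
\phi=L\,(2\delta-d)_+,\qquad L=H\delta^{-\theta-1}\ge1 .
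\]
For $k>0$ define, on $Q_\delta$,
\[
g=(v-\phi-k)_+,\qquad\omega(k)=|Q_\delta\cap\{v-\phi>k\}|,\qquad z(k)=\iint_{Q_\delta}g=\int_k^\infty\omega(k')\,dk' .
\]
By the definition of $H$ we have $v\le L\delta$ in $Q_\delta$. Hence $g\le L$, and $g=0$ where $d\le\delta+k/L$, that is, near the bottom and the lateral boundary of $Q_\delta$.

\smallskip
\noindent\emph{The energy estimate.} Apply Lemma \ref{chain} to $h=v-\phi$ and $F(h)=\frac12(h-k)_+^2$, with $\eta=1$ near the support of $g$. Using \eqref{normalized}, the bounds $g,|\partial_i\phi|,|\partial_s\phi|\le L$, and then \eqref{young} with $L^{p_i}\le L^2$, we find
\begin{align*}
\frac12\frac{d}{ds}\int g^2\,dy
&=\int_{\{g>0\}}\Big\{(b-\partial_s\phi)\,g-\sum_ia_i\,(\partial_iv-\partial_i\phi)\Big\}dy\\
&\le\sum_i\int_{\{g>0\}}\Big\{-C_o|\partial_iv|^{p_i}+\gamma L|\partial_iv|^{p_i-1}+\gamma L^2\Big\}dy\\
&\le\sum_i\int_{\{g>0\}}\Big\{-\frac{C_o}2|\partial_iv|^{p_i}+\gamma L^2\Big\}dy .
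\end{align*}
Integrate from $s=\delta$, where $g=0$. Since $|\partial_ig|\le(|\partial_iv|+L)\chi_{\{g>0\}}$, we obtain
\begin{equation}\label{energy}
\sup_s\int g^2\,dy+\sum_i\iint|\partial_ig|^{p_i}\le\gamma L^2\omega(k).
\end{equation}

\smallskip
\noindent\emph{The differential inequality.} By \eqref{energy} and H\"older's inequality, $\iint|\partial_ig|\le\gamma L^{2/p_i}\omega$. Note that $2+\sum_i2/p_i=\beta$. Thus H\"older's inequality and \eqref{GN} give
\[
z^{N+2}\le\omega^2\Big(\iint g^{1+\frac2N}\Big)^N\le\gamma\,\omega^2\cdot L^2\omega\cdot\prod_i\big(L^{\frac2{p_i}}\omega\big)=\gamma L^\beta\omega^{N+3}.
\]
Let $S=\sup_{Q_\delta}(v-\phi)_+$ and suppose $S>0$. On $(0,S)$ the function $z$ is positive and Lipschitz, with $z'=-\omega$ almost everywhere. So the last inequality says that
\[
-\big(z^{\frac1{N+3}}\big)'\ge c\,L^{-\frac\beta{N+3}}\qquad\text{a.e. in }(0,S).
\]
Integration over $(S/2,S)$ yields
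\[
S^{N+3}\le\gamma L^\beta z(S/2)\le\gamma L^\beta\iint_{Q_0\cap\{v>S/2\}}v\le\gamma L^\beta S^{1-r}J .
\]
Hence $S^n\le\gamma L^\beta J$, which is also true if $S=0$.

\smallskip
\noindent\emph{Conclusion.} The barrier vanishes on $Q_{2\delta}$, so $\sup_{Q_{2\delta}}v\le S$. By the choice of $\theta$,
\[
\Big((2\delta)^\theta\sup_{Q_{2\delta}}v\Big)^n\le\gamma\,\delta^{n\theta}L^\beta J=\gamma H^\beta J .
\]
Taking the supremum over $\delta\in(0,1/2)$ gives $H^n\le\gamma H^\beta J$, as required.
\end{proof}

\section{Proof of the $L^1$-$L^\infty$ estimates}\label{sec-final}

\subsection*{Proof of Theorem \ref{thmB}}
We may assume $\I_r<\infty$. For $x_o\in K$, let $v$ be the normalized solution given by Lemma \ref{scaling} with
\[
\mu=\gamma_o\nu+t^{-\frac N{\lambda_r}}\I_r^{\frac p{\lambda_r}},\qquad\text{so that}\qquad
\mu^r\prod_i\ell_i=t^{\frac Np}\mu^{\frac{\lambda_r}p}\ge\I_r .
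\]
Changing variables, we get $\inf_{s'}\int_{D_2}v(y,s')\,dy\le1$ if $r=1$, and $\int_{D_2}v^r(y,0)\,dy\le1$ if $r>1$. Lemma \ref{mass} gives $\iint_{Q_0}v^r\le\gamma$, and Lemma \ref{sup} then gives $v\le\gamma$ in $Q_{1/2}$. This means that $u\le\gamma\mu$ almost everywhere in $(x_o+\frac12P)\times(t/2,t)$. Finitely many of the boxes $x_o+\frac12P$ cover $K$.\qed

\subsection*{Intrinsic Geometry. Proof of Corollary \ref{corI}}
Take $\nu=\nu_o$, $R_i^{p_i}=\rho^p\nu^{p_i-p}$ and $\sigma=2$. Then $K=\Ki_\rho(t)$, $\sigma K=\Ki_{2\rho}(t)$ and $\nu^{2-p_i}R_i^{p_i}=\rho^p\nu^{2-p}=t$. If the first alternative fails, then for every $i$
\[
(CR_i)^{p_i}=C^{p_i}\rho^p\nu^{p_i-p}\le\min\{1,\nu^{p_i}\}.
\]
Thus \eqref{H} holds and Theorem \ref{thmB} applies.\qed

\subsection*{Standard Geometry. Proof of Corollary \ref{corS}}
Take $\nu=\nu_\Sigma$, $R_i^{p_i}=\rho^p$ and $\sigma=\sqrt2$. Then $K=\Ks_\rho$, and $\sigma K\subset\Ks_{2\rho}$ because $p/p_i>1/2$. The definition of $\nu_\Sigma$ gives $t\le\nu^{2-p_i}\rho^p$. If the first alternative fails, then $(CR_i)^{p_i}\le\min\{1,\nu^{p_i}\}$ for every $i$. Again \eqref{H} holds and Theorem \ref{thmB} applies.\qed

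\begin{remark}
For $r=1$, local boundedness, which is also assumed in \cite{CHS}, serves only to make $H$ finite. Boundedness on compact subsets of $\Omega\times(0,T)$ is enough: apply Theorem \ref{thmB} on the time interval $[\epsilon,t-\epsilon]$, with $(1+\sigma)/2$ in place of $\sigma$, and let $\epsilon\to0$.
\end{remark}

\section{Appendix}

\subsection*{The Chain Rule in Time}
The following fact is standard. We include a proof for completeness.

\begin{lemma}\label{chain}
Let $D\subset\R^N$ be open and bounded, and $Q=D\times(s_1,s_2)$. Let $h\in C([s_1,s_2];L^2(D))$ satisfy $\partial_sh=\Div a+f$ in the sense of distributions in $Q$, where $\partial_ih\in L^{p_i}(Q)$, $a_i\in L^{p_i/(p_i-1)}(Q)$ and $f\in L^2(Q)$. Let $F$ have a Lipschitz derivative on a closed interval containing the values of $h$. Then, for every $\eta\in C_c^1(D)$,
\[
\int_DF(h)\,\eta\,dy\,\bigg|_{s_1}^{s_2}=\iint_Q\Big\{f\,F'(h)\,\eta-\sum_ia_i\,\partial_i\big(F'(h)\,\eta\big)\Big\}dy\,ds .
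\]
\end{lemma}

\begin{proof}
Let a subscript $\epsilon$ denote mollification in $y$. Near the support of $\eta$ we have $\partial_sh_\epsilon=\Div a_\epsilon+f_\epsilon\in L^2$. Multiplying by $F'(h_\epsilon)\eta$ and integrating gives the formula for $h_\epsilon,a_\epsilon,f_\epsilon$.

Now let $\epsilon\to0$; all convergences below are on the support of $\eta$. The left-hand side converges, because $h_\epsilon(\cdot,s_j)\to h(\cdot,s_j)$ in $L^2$ and $F'$ grows at most linearly. The functions $F'(h_\epsilon)\eta$ converge to $F'(h)\eta$ in $L^2$. Their $i$-th derivatives are bounded in $L^{p_i}$, since $p_i<2$, and therefore converge weakly in $L^{p_i}$. As $f_\epsilon\to f$ in $L^2$ and $(a_i)_\epsilon\to a_i$ in $L^{p_i/(p_i-1)}$, the right-hand side converges too.
\end{proof}

\end{document}
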